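\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\HH{\mathbb{H}}
\newcommand\BB{\mathbf{B}}
\newcommand\PP{\mathcal{P}}
\newcommand\Sq{\mathrm{Sq}}
\newcommand\spin{\mathrm{spin}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Complex vector bundles over oriented $8$-manifolds]{Topological classification of complex vector bundles of every rank over oriented $8$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Chern classes of the complex vector bundles of every rank over every closed oriented $8$-manifold $M$, and we enumerate the bundles with given Chern classes; in rank $2$ the determinant is kept fixed. No spin$^c$ structure is assumed and the torsion is arbitrary. If $H^1(M;\Z/2)=0$, we obtain a cohomological formula for the number of isomorphism classes in each rank. As an application, a smooth complete intersection fourfold carries a nontrivial topological rank $2$ bundle with vanishing Chern classes if and only if it is spin.
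\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

For a closed manifold $M$, let $\mathrm{Vect}^n_\C(M)$ be the set of isomorphism classes of rank $n$ complex vector bundles, and let
\[
\mathcal C_n=(c_1,\dots,c_n)\colon \mathrm{Vect}^n_\C(M)\to H^2(M;\Z)\times\dots\times H^{2n}(M;\Z).
\]
The classification problem asks for the image and the fibres of $\mathcal C_n$. The map $\mathcal C_1$ is bijective, and the problem is stable for $2n\ge\dim M$.

In dimension $6$, rank $2$ bundles were classified by Atiyah and Rees \cite{AR} over $\C P^3$, and by B\u{a}nic\u{a} and Putinar \cite{BP} over complex threefolds.

In dimension $8$ the ranks to be considered are $2$, $3$ and $4$. For spin$^c$ manifolds, the images of $\mathcal C_4$ and $\mathcal C_3$ are given by \v{C}adek, Crabb and Van\v{z}ura \cite[\S3]{CCV} and by Yang \cite{Yang}, who also determined the fibres. In rank $2$, the results of \cite[\S\S7--8]{CCV} settle existence when $c_1\equiv w_2(M)\bmod 2$. The bundles have been counted over particular manifolds, such as $\C P^4$ (Switzer \cite{Sw}) and $\HH P^2$ (see \cite{GS}). For recent enumerations over higher projective spaces, see \cite{Op,HO}.

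In this paper we remove the spin$^c$ hypothesis from the theorems of \cite{Yang}, and we treat rank $2$ for every oriented manifold and every $c_1$.

Throughout, $M$ is a closed connected oriented smooth $8$-manifold with characteristic classes $w_i$ and $p_1$. We identify $H^8(M;G)$ with $G$. We write $\rho$ for reduction mod $2$, $\beta$ for the integral Bockstein, and $P^1$ for the Steenrod power mod $3$. Evident reductions of coefficients are omitted. A class $a\in H^1(M;\Z/2)$ defines a local system $\Z_a$, and
\[
\PP\colon H^2(M;\Z_a/4)\to H^4(M;\Z/8)
\]
denotes the Pontrjagin square. For $f\in K^{-1}(M)=K(M\times S^1,M)$, put $\gamma_{2i-1}(f)=c_i(f)/[S^1]$. Given classes $u_i\in H^{2i}(M;\Z)$, set
\begin{gather*}
\mathfrak B=\frac{\beta H^5(M;\Z/2)}{\beta\Sq^2\rho H^3(M;\Z)},\qquad
\mathfrak B_0=\{b\in\mathfrak B\mid w_2b=0\},\\
\mathfrak T_3=\frac{H^7(M;\Z)}{\{\gamma_7(f)+u_1\gamma_5(f)+u_2\gamma_3(f)+u_3\gamma_1(f)\mid f\in K^{-1}(M)\}}.
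\end{gather*}

\begin{theorem}\label{thm:34}
Let $u_i\in H^{2i}(M;\Z)$, $1\le i\le4$. Put $\bar u_3=u_3-u_1u_2$ and $\bar u_4=u_4-u_1\bar u_3$.

\smallskip\noindent
$(A)$ We have $(u_1,u_2,u_3,u_4)\in\im\mathcal C_4$ if and only if
\begin{itemize}
\item[(1)] $\Sq^2\rho u_2=\rho\bar u_3$;
\item[(2)] $\bar u_4\equiv 2u_2^2+p_1u_2 \bmod 3$;
\item[(3)] either $w_3\neq0$, or $w_3=0$ and
\[
4\bar u_4\equiv 2u_2^2+p_1u_2-3\PP(v)u_2-2v\bar u_3 \mod 8,
\]
where $v\in H^2(M;\Z/4)$ is an arbitrarily chosen lift of $w_2$.
\end{itemize}
Every nonempty fibre of $\mathcal C_4$ is in bijection with $\mathfrak B_0$.

\smallskip\noindent
$(B)$ We have $(u_1,u_2,u_3)\in\im\mathcal C_3$ if and only if $(u_1,u_2,u_3,0)\in\im\mathcal C_4$. The fibre is then in bijection with $\mathfrak B_0\times\mathfrak T_3$.
\end{theorem}

For spin$^c$ manifolds one can take $v$ integral, and this is \cite[Theorems 1.1 and 1.2]{Yang}. If $w_3\ne0$, as for $SU(3)/SO(3)\times S^3$, the parity of $c_4$ is unrestricted and $\mathfrak B_0$ has index $2$ in $\mathfrak B$.

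We turn to rank $2$. Fix $l\in H^2(M;\Z)$, $u\in H^4(M;\Z)$ and a line bundle $L$ with $c_1(L)=l$. Put
\[
w=w_2+\rho l,\qquad Dx=\Sq^2x+lx,\qquad s=u(2u+p_1-l^2)\in\Z .
\]
We distinguish three types, and attach an integer $m$ to each:
\[
\begin{array}{lll}
\text{I:}& w=0,& m=1;\\
\text{II:}& w\ne0\text{ and }w_3\in wH^1(M;\Z/2),\quad& m=2;\\
\text{III:}& w_3\notin wH^1(M;\Z/2),& m=4.
\end{array}
\]
In type II choose $a$ with $w_3=aw$. The Bockstein of $\Z/2\to\Z_a/4\to\Z/2$ is $\Sq^1+a$, so we may choose a lift $v\in H^2(M;\Z_a/4)$ of $w$.

Let $Q^n(M)=\widetilde{KO}{}^{n-2}(M^L)$, where $M^L$ is the Thom space. This is symplectic $K$-theory twisted by $L$, and it has a forgetful map to $K^n(M)$. The differential $d_3$ of its Atiyah--Hirzebruch spectral sequence gives a secondary operation
\[
\Phi\colon\{y\in H^k(M;\Z)\mid D\rho y=0\}\to H^{k+3}(M;\Z/2)/DH^{k+1}(M;\Z/2),
\]
associated with the relation $DD\rho=0$. Define
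\begin{gather*}
\mathfrak A_5=\frac{\{z\in H^5(M;\Z/2)\mid Dz=0\}}{D\rho H^3(M;\Z)},\qquad
\mathfrak A_6=\frac{H^6(M;\Z/2)}{DH^4(M;\Z/2)+\im\Phi},\\
\theta=\gamma_7+(u-l^2)\gamma_3\colon Q^{-1}(M)\to H^7(M;\Z),\qquad \mathfrak T_2=\Cok\theta .
\end{gather*}
Let $r$ be the dimension of the image of $\gamma_3(\Ker\theta)$ in $H^3(M;\Z/2)/wH^1(M;\Z/2)$. Finally, let $\mathcal V(l,u)$ be the set of isomorphism classes of rank $2$ bundles $E$ with $c_2(E)=u$, equipped with an isomorphism $\det E\cong L$.

\begin{theorem}\label{thm:2}
$(C)$ We have $(l,u)\in\im\mathcal C_2$ if and only if $D\rho u=0$, $\Phi(u)=0$, and
\[
\begin{cases}
s\equiv0 \mod 48&\text{in type \textup{I}},\\
s\equiv3\PP(v)u \mod 24&\text{in type \textup{II}},\\
s\equiv0 \mod 3&\text{in type \textup{III}}.
\end{cases}
\]
$(D)$ In that case
\begin{equation}\label{eq:count}
|\mathcal V(l,u)|=\frac{|\mathfrak A_5|\,|\mathfrak A_6|\,|\mathfrak T_2|}{m}\Bigl(1+\frac{\delta}{2^r}\Bigr),
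\end{equation}
where $\delta\in\{0,1\}$ is given by \eqref{eq:delta} and is zero unless $w_2H^6(M;\Z)=0$. The fibre $\mathcal C_2^{-1}(l,u)$ is the quotient of $\mathcal V(l,u)$ by an action of $H^1(M;\Z)/2$. In particular, it equals $\mathcal V(l,u)$ if $b_1(M)=0$.
\end{theorem}

The next theorem applies, for instance, to all simply connected manifolds. It expresses every term in cohomology.

\begin{theorem}\label{thm:explicit}
Suppose that $H^1(M;\Z/2)=0$.

\smallskip\noindent
$(E)$ The condition $\Phi(u)=0$ in $(C)$ is automatic. The number $r$ is the dimension of $\rho(\Ker\Phi)\subset H^3(M;\Z/2)$, and
\[
\mathfrak T_2\cong\frac{H^7(M;\Z/3)}{\{P^1y+(u-l^2)y\}},\qquad
\mathfrak T_3\cong\frac{H^7(M;\Z/3)}{\{P^1y+u_2y+u_1z\}},
\]
where $y$ runs through $H^3(M;\Z)$ and $z$ through $H^5(M;\Z)$.

\smallskip\noindent
$(F)$ Let $(l,u)\in\im\mathcal C_2$. Then $\delta=1$ if and only if $M$ is spin and
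\[
y\,\Sq^2y+x^2+ux=0\in\Z/2
\]
for all $y\in H^3(M;\Z)$ and $x\in H^4(M;\Z/2)$ with $Dx=\rho y^2$.
\end{theorem}

\begin{remark}
In type I, $(C)$ is contained in \cite[\S8]{CCV}, and there $\Phi(u)=0$ follows from $D\rho u=0$. In general the condition on $\Phi$ cannot be dropped; see Remark \ref{rem:phi}. When $b_1(M)>0$, Remark \ref{rem:free} describes the orbits in $(D)$, but we do not obtain a closed formula for their number.
\end{remark}

\begin{remark}
The theorems give exactly three rank $2$ bundles over $S^3\times S^5$, and only the trivial one over $SU(3)$. Over $\HH P^2$ they give two bundles for each realizable odd $c_2$ and one for each realizable even $c_2$, in agreement with \cite{GS}.
\end{remark}

\begin{corollary}\label{cor:even}
Suppose that $H^{\mathrm{odd}}(M;\Z)=0$, and let $c$ be an integral lift of $w_2$. Then $(l,u)\in\im\mathcal C_2$ if and only if $D\rho u=0$ and
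\[
s\equiv0\bmod48\quad(w=0),\qquad s\equiv3(c+l)^2u\bmod24\quad(w\neq0).
\]
The number of bundles with these Chern classes is then
\[
\frac{1+\delta}{m}\,\bigl|\{t\in H^2(M;\Z/2)\mid t^2=wt\}\bigr|.
\]
Here $\delta=1$ if and only if $M$ is spin and $w_4+\rho u=t^2+lt$ for some $t\in H^2(M;\Z/2)$.
\end{corollary}

\begin{corollary}\label{cor:ci}
Let $X$ be a smooth complete intersection of complex dimension $4$ with hyperplane class $h$, and let $(l,u)\in\im\mathcal C_2$. If $X$ is spin and $u+c_2(X)$ is congruent to $0$ or $h^2+lh$ mod $2$, then exactly two rank $2$ bundles have these Chern classes. Otherwise exactly one does. In particular, $X$ has a nontrivial rank $2$ bundle with $c_1=c_2=0$ if and only if $X$ is spin.
\end{corollary}

The use of twisted symplectic $K$-theory comes from \cite{AR,CCV}, and the enumeration of lifts by a cokernel from James and Thomas \cite{JT}. To handle $w\neq0$ we express the last obstruction as the signature of a $4$-manifold; the divisibility of such signatures was studied by Teichner \cite{Te}. The main further step is the computation of the Euler class of a mapping torus in Lemmas \ref{lem:cross} and \ref{lem:kappa}.

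Section \ref{s:pre} collects preliminaries. The three theorems are proved in Sections \ref{s:34}, \ref{s:2} and \ref{s:explicit}, and the corollaries at the end of Section \ref{s:explicit}.

\section{Preliminaries}\label{s:pre}

We write $X\langle n\rangle$ for the $(n-1)$-connected cover of $X$. In a cohomology theory, $F^p$ denotes the subgroup of classes that vanish on the $(p-1)$-skeleton.

The Pontrjagin square is defined on cochains with values in $\Z_a$ by $v\cup v+v\cup_1\delta v$, using $\Z_a\otimes\Z_a=\Z$. The usual cochain identities show that it is natural and that
\[
\PP(c)=c^2,\qquad \PP(v+v')=\PP(v)+\PP(v')+2vv',\qquad \PP(2x)=4x^2
\]
for $c$ with coefficients in $\Z_a$ and $x$ with coefficients in $\Z/2$.

\begin{lemma}\label{lem:sign}
Let $N$ be a closed oriented smooth $4$-manifold, and let $v\in H^2(N;\Z_a/4)$ lift $w_2(N)$. Then the signature satisfies $\sigma(N)\equiv\langle\PP(v),[N]\rangle\bmod8$.
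\end{lemma}

\begin{proof}
The intersection form on $H^2(N;\Z_a)$ modulo torsion is unimodular. Its signature is $\sigma(\widetilde N)-\sigma(N)=\sigma(N)$, where $\widetilde N$ is the double cover defined by $a$. For a torsion class $t\in H^2(N;\Z_a)$ we have $w_2(N)t=t^2=0$. Since the linking pairing is perfect, the Bockstein of $w_2(N)$ in $H^3(N;\Z_a)$ vanishes. So $w_2(N)$ has a lift $c\in H^2(N;\Z_a)$. It is characteristic, and hence $c^2\equiv\sigma(N)\bmod8$ by van der Blij's lemma. Now $v=c+2x$ with $x\in H^2(N;\Z/2)$, and $\PP(v)=c^2+4(cx+x^2)=c^2$.
\end{proof}

\begin{lemma}\label{lem:bu6}
On $BU\langle6\rangle$ we have $c_3=2\iota$ for a generator $\iota$ of $H^6(BU\langle 6\rangle;\Z)$. Moreover $c_4\equiv\Sq^2\iota\bmod2$ and $c_4\equiv0\bmod3$.
\end{lemma}

\begin{proof}
The class $c_n$ takes the value $\pm(n-1)!$ on a generator of $\pi_{2n}(BU)$. This gives the first claim. By the Serre sequence it also shows that $c_4\bmod6$ comes from $H^8(K(\Z,6);\Z/6)\cong\Z/2$. It is nonzero, because the product of the generator of $\widetilde K(S^4)$ with the reduced Hopf bundle has $c_4=\pm3$ on $S^4\wedge\C P^2$.
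\end{proof}

We recall the twisted theory from \cite[\S\S7--8]{CCV}. The bundle $\HH_L=\C\oplus L$ is a bundle of quaternion algebras. An $\HH_L$-bundle of rank $n$ amounts to a complex bundle of rank $2n$ with a nonsingular skew form with values in $L$. Thus $\HH_L$-lines are rank $2$ bundles with an isomorphism $\det E\cong L$. The Grothendieck group of $\HH_L$-bundles over a finite complex $X$ is $Q^0(X)$. Let $\widetilde Q^0(X)$ be its subgroup of virtual rank zero.

Put $G_n=Sp(n)\times_{\pm1}U(1)$, so that $G_1=U(2)$. Then $\HH_L$-bundles of rank $n$ are classified by lifts of $l$ in the fibration $BSp(n)\to BG_n\to BU(1)$. The group $\widetilde Q^0(X)$ is classified by lifts to $\BB=\operatorname{colim}BG_n$. The fibration $\BB\to BU(1)$ has fibre $BSp$, a zero section and a fibrewise sum. Let $\BB'$ be its fibrewise $4$-connected cover, with fundamental class $z\in H^5(\BB',BU(1);\Z/2)$.

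The cohomology of $BG_n$ is torsion free, and the Chern roots occur in pairs $x_i$, $l-x_i$. It follows that $c_1(\xi)=0$ and $c_3(\xi)=-lc_2(\xi)$ for $\xi\in\widetilde Q^0(X)$. Put
\[
e(\xi)=c_4(\xi)-l^2c_2(\xi).
\]
If $\xi=V-2\HH_L$ with $V$ of $\HH_L$-rank $2$, then $e(\xi)=c_4(V)$ is the Euler class of $V$. The Whitney formula gives
\begin{equation}\label{eq:whitney}
e(\xi+\xi')=e(\xi)+e(\xi')+c_2(\xi)c_2(\xi').
\end{equation}

For $i=4,\dots,8$ the groups $\pi_i(BSp)$ are $\Z,\Z/2,\Z/2,0,\Z$. On a generator of $\pi_4$ we have $c_2=\pm1$, and on a generator of $\pi_8$ we have $e=\pm12$. In $KO$-theory the differentials $d_2$ are $\Sq^2\rho$ and $\Sq^2$ \cite{Fu}. By the Thom isomorphism they are $D\rho$ and $D$ in the theory $Q^*$. All differentials have torsion image, so those into $H^8(M;\Z)$ vanish. The spectral sequence therefore gives
\begin{equation}\label{eq:edge}
c_2\bigl(\widetilde Q^0(M)\bigr)=\Ker\Phi\subset H^4(M;\Z),\qquad
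\gamma_3\bigl(Q^{-1}(M)\bigr)=\Ker\Phi\subset H^3(M;\Z),
\end{equation}
and, for the filtration of $\widetilde Q^0(M)$,
\begin{equation}\label{eq:filt}
F^5=\Ker c_2,\quad F^5/F^6\cong\mathfrak A_5,\quad F^6/F^8\cong\mathfrak A_6,\quad e\colon F^8\xrightarrow{\ \cong\ }12\Z .
\end{equation}
The elements of $F^5$ are those that lift to $\BB'$. Every $z\in H^5(M;\Z/2)$ with $Dz=0$ is the fundamental class of such a lift.

The Cartan and Wu formulas on $M$ give
\begin{equation}\label{eq:adj}
a\,Dz=waz,\qquad t\,Dx=(t^2+wt)x,\qquad w_2\Sq^1z=w_3z
\end{equation}
for mod $2$ classes $a,t,x,z$ of degrees $1,2,4,5$.

Now let $g\colon N\to M$ be a map from a closed oriented smooth $4$-manifold, with a spin$^c$ structure of class $d\in H^2(N;\Z)$ on $g^*TM-TN$. Denote the Gysin maps in cohomology and $K$-theory by $g_*$ and $g_!$.

\begin{lemma}\label{lem:gysin}
\textup{(i)} The classes $\zeta=-g_!(1)$ are exactly the elements of $\widetilde K(M)$ with $c_1=0$. Their Chern classes satisfy
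\[
c_2=g_*1,\qquad c_3=-g_*d,\qquad 4c_4=2c_2^2+p_1c_2+3\bigl(\langle d^2,[N]\rangle-\sigma(N)\bigr).
\]
\textup{(ii)} If the determinant of the spin$^c$ structure is identified with $g^*L$, then $\zeta$ lifts to a class $\xi\in\widetilde Q^0(M)$. Every element of $\widetilde Q^0(M)$ arises in this way. If $c_2(\xi)=u$, then
\begin{equation}\label{eq:e}
4e(\xi)=s-3\sigma(N).
\end{equation}
\end{lemma}

Note that a structure as in (ii) exists if and only if $w_2(N)=g^*w$.

\begin{proof}
(i) By the Pontrjagin--Thom construction, cobordism classes of such maps are classified by the $3$-connected space
\[
Z=\operatorname{colim}_k\Omega^{8k}M\mathrm{Spin}^c(8k+4).
\]
The Thom class of \cite{ABS} gives a map $Z\to BSU$ representing $g_!(1)$. On $\pi_{4+i}$ it is the Todd genus of $i$-dimensional spin$^c$ manifolds, which is bijective for $i\le3$ and surjective for $i=4$. Hence $[M,Z]\to[M,BSU]$ is onto, and $H^4(Z;\Z)$ and $H^6(Z;\Z)$ are torsion free. The Riemann--Roch formula \cite{AH} reads
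\[
-c_2+\frac{c_3}2+\frac{c_2^2-2c_4}{12}=ch(\zeta)
=-g_*\Bigl(1+\frac d2+\frac{d^2}8+\frac{g^*p_1-p_1(N)}{24}\Bigr).
\]
It holds universally on $Z$, so the formulas for $c_2$ and $c_3$ hold integrally. The formula for $c_4$ follows from $\langle p_1(N),[N]\rangle=3\sigma(N)$.

(ii) The half-spin representations of $\mathrm{Spin}(8k+4)$ are quaternionic. So the spinor bundles of a spin$^c$ bundle of rank $8k+4$ with determinant $L$ are $\HH_L$-bundles, and Clifford multiplication is $\HH_L$-linear. We can therefore carry out the construction of (i) fibrewise over $BU(1)$, with target $\BB$. On fibres we obtain the map $\Omega^\infty\Sigma^4M\mathrm{Spin}\to BSp$ of \cite{ABS}. It is bijective on $\pi_i$ for $i\le8$, and so it is surjective on homotopy classes of sections over $M$. Equation \eqref{eq:e} is the last formula of (i) with $d=g^*l$.
\end{proof}

\section{Proof of Theorem \ref{thm:34}}\label{s:34}

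\begin{proof}[Proof of Theorem \ref{thm:34} $(A)$]
Identify $\mathrm{Vect}^4_\C(M)$ with $\widetilde K(M)$. Subtracting the reduced line bundle with first Chern class $u_1$ replaces $(u_1,u_2,u_3,u_4)$ by $(0,u_2,\bar u_3,\bar u_4)$. So we may assume that $u_1=0$.

Condition (1) is necessary by Wu's formula, and (2) by Lemma \ref{lem:gysin}(i). Suppose that $v$ lifts $w_2$. Then $g^*v+d$ lifts $w_2(N)$, and Lemma \ref{lem:sign} gives
\[
\sigma(N)\equiv\PP(v)c_2-2vc_3+\langle d^2,[N]\rangle\mod8 .
\]
Substituting in Lemma \ref{lem:gysin}(i) shows that (3) is necessary.

Let $A\subset\widetilde K(M)$ be the subgroup on which $c_1,c_2,c_3$ vanish. In complex $K$-theory we have $F^6/F^8=H^6(M;\Z)/\beta\Sq^2\rho H^3(M;\Z)$, and $c_4$ maps $F^8$ isomorphically onto $6\Z$. By Lemma \ref{lem:bu6}, $A/F^8\cong\mathfrak B$, and an element of $A$ with leading term $\beta z$ has
\[
c_4\equiv0\bmod3,\qquad c_4\equiv w_2\beta z=w_3z\bmod2 .
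\]
Thus $\mathfrak B_0$ is well defined and is isomorphic to $\Ker(c_4|_A)$. The nonempty fibres of $\mathcal C_4$ are the cosets of this kernel. Moreover, $c_4(A)=6\Z$ if $w_3=0$, and $c_4(A)=3\Z$ otherwise.

Conversely, assume (1)--(3). By (1), $\beta\Sq^2\rho u_2=0$, so there is a class $\zeta$ with $c_1=0$ and $c_2=u_2$. By (1) again, $c_3(\zeta)\equiv u_3\bmod2$. Adding an element of $F^6$, we arrange that $c_3(\zeta)=u_3$. Both $c_4(\zeta)$ and $u_4$ satisfy (2) and (3), so their difference lies in $c_4(A)$. Adding an element of $A$ gives the required bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:34} $(B)$]
We follow \cite[\S4]{Yang}; this step holds for any $8$-complex. The fibre of $BU(3)\to BU$ is $6$-connected, with $\pi_7=\Z$ and $\pi_8=0$, and the first $k$-invariant is $c_4$. So $\zeta$ has a rank $3$ representative if and only if $c_4(\zeta)=0$. By \cite[Theorem 1.2 and Corollary 1.4]{JT}, the representatives correspond to the cokernel of
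\[
K^{-1}(M)\to H^7(M;\Z),\qquad f\mapsto c_4(\zeta+f)/[S^1].
\]
This cokernel is $\mathfrak T_3$ by the Whitney formula. Now apply $(A)$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{s:2}

Let $R$ be the Postnikov truncation of the sphere spectrum with $\pi_0=\Z$ and $\pi_1=\Z/2$. Its $k$-invariant is $\Sq^2\rho$. Hence $R^8(M)=H^8(M;\Z)$, and there is an exact sequence
\begin{equation}\label{eq:R}
H^6(M;\Z)\xrightarrow{\ w_2\ }\Z/2\xrightarrow{\ j\ }R^7(M)\to H^7(M;\Z)\to0 .
\end{equation}
Since $R$ is also the truncation of $M\mathrm{Spin}$, spin bundles have multiplicative Thom and Euler classes in $R$-theory. The universal bundle over $BG_2$ has $c_1=2l$ and a unique spin structure. The map $BG_2\to\BB$ is $11$-connected, so the Euler class of this bundle extends uniquely to a class $\varepsilon\in R^8(\BB)$, which lifts $e$.

For $\xi\in\widetilde Q^0(M)$ and $f\in Q^{-1}(M)=Q^0(M\times S^1,M)$, put
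\[
\Delta_\xi(f)=\varepsilon(\xi+f)-\varepsilon(\xi)\in R^8(M\times S^1,M)=R^7(M).
\]
If $c_2(\xi)=u$, then \eqref{eq:whitney} shows that $\Delta_\xi(f)$ maps to $\theta(f)\in H^7(M;\Z)$.

\begin{lemma}\label{lem:lift}
The map $\Delta_\xi$ is a homomorphism. The class $\xi$ has the form $E-\HH_L$ for an $\HH_L$-line $E$ if and only if $e(\xi)=0$. In that case the isomorphism classes of such $E$ are in bijection with $\Cok\Delta_\xi$, and every element of $\Ker\Delta_\xi$ is the stable class of an automorphism of $E$.
\end{lemma}

\begin{proof}
Let $\Gamma_n$ be the space of lifts of $l\colon M\to BU(1)$ to $BG_n$, and put $R_k=\Omega^\infty\Sigma^kR$. Since $Sp/Sp(2)$ is $10$-connected, $\pi_0\Gamma_2=\widetilde Q^0(M)$ and $\pi_1(\Gamma_2,\xi)=Q^{-1}(M)$. The map $\varepsilon_*\colon\Gamma_2\to\mathrm{Map}(M,R_8)$ induces $e$ on $\pi_0$ and $\Delta_\xi$ on $\pi_1$.

The sphere bundle of the universal bundle over $BG_2$ is $BG_1$. The Thom class gives a map over $BG_2$ from it to the homotopy fibre of $\varepsilon$. On fibres this is the unit $S^7\to R_7$, which is $9$-connected. So the map from $\Gamma_1$ to the homotopy fibre of $\varepsilon_*$ is bijective on $\pi_0$ and surjective on $\pi_1$. All claims now follow from the homotopy sequence of $\varepsilon_*$.
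\end{proof}

\begin{remark}\label{rem:free}
The same proof applies to $\mathrm{Map}(M,BG_n)$ in place of $\Gamma_n$. Thus $\mathcal C_2^{-1}(l,u)$ is a disjoint union indexed by the $G_2$-bundles $V$ over $M$ with class $l$, $c_2(V)=u+l^2$ and $c_4(V)=0$. The part indexed by $V$ is in bijection with the quotient of $R^7(M)$ by the Euler classes of the mapping tori of all automorphisms of $V$.
\end{remark}

By \eqref{eq:whitney}, $e$ is a homomorphism on $F^5\subset\widetilde Q^0(M)$.

\begin{lemma}\label{lem:values}
We have $e(F^5)=(12/m)\Z$. In types \textup{I} and \textup{II}, $e(F^6)=e(F^5)$.
\end{lemma}

\begin{proof}
For $\xi\in F^5$, Lemma \ref{lem:gysin} gives $g_*1=0$ and $4e(\xi)=-3\sigma(N)$. In type I, $N$ is spin, and $16\mid\sigma(N)$ by Rokhlin's theorem. In type II, $8\mid\sigma(N)$ by Lemma \ref{lem:sign}. Hence $e(F^5)\subset(12/m)\Z$ in all three types. Since $e(F^8)=12\Z$, this settles type I.

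Suppose that $w\ne0$. Choose a map of a closed connected surface $\Sigma$ to $M$ on which $w$ is nonzero. Then $w|_\Sigma=q^*w_2(H)$, where $q\colon\Sigma\to S^2$ is the collapse map and $H$ is the Hopf bundle. For $X=\Sigma$ or $S^2$, consider the bordism group of oriented $4$-manifolds $N\to X$ with a spin structure on the sum of $TN$ and the pullback of $H$. Its spectral sequence has only two terms in total degree $4$, namely $H_0(X;\Z)$ and $H_2(X;\Z/2)$. Both survive, as $\Omega_3^{\spin}=0$. So $q$ induces an isomorphism of these groups, and it preserves signatures.

The rational elliptic surface over $S^2$ has signature $-8$, and its first Chern class is the class of a fibre. We thus obtain $g\colon N\to\Sigma\to M$ with $w_2(N)=g^*w$ and $\sigma(N)=-8$. By general position the image of $g$ misses the $5$-skeleton. The resulting class $\xi$ lies in $F^6$ and has $e(\xi)=6$. This settles type II.

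In type III it remains to find $\xi\in F^5$ with $e(\xi)$ odd. By duality and \eqref{eq:adj}, there is $z\in H^5(M;\Z/2)$ with $Dz=0$ and $w_3z=1$. Let $\xi$ have a lift to $\BB'$ with fundamental class $z$. The space $\BB'/BU(1)$ is $4$-connected, and its sixth integral cohomology group is $\Z/2$, generated by $\beta z$. The universal underlying complex class therefore lifts to $BU\langle6\rangle$, with $\iota=0$ or $\iota=\beta z$. The first case is excluded by the surjectivity of
\[
\widetilde{KSp}(\Sigma^4\mathbb RP^2)=\widetilde{KO}(\mathbb RP^2)\to\widetilde K(\mathbb RP^2)=\Z/2 .
\]
By Lemma \ref{lem:bu6}, $e(\xi)=c_4(\xi)\equiv w_2\Sq^1z=w_3z=1\bmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} $(C)$]
By Lemma \ref{lem:lift}, we must decide whether some $\xi$ has $c_2(\xi)=u$ and $e(\xi)=0$. By \eqref{eq:edge}, a class with $c_2(\xi)=u$ exists if and only if $D\rho u=0$ and $\Phi(u)=0$. Represent one such class by $N\to M$. By \eqref{eq:whitney}, \eqref{eq:e} and Lemma \ref{lem:values}, the values of $e$ on all such classes form the coset
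\[
\frac{s-3\sigma(N)}4+\frac{12}m\Z\subset\Z .
\]
In type I we have $\sigma(N)\equiv0\bmod16$. In type II we have $\sigma(N)\equiv\PP(v)u\bmod8$. In type III the coset contains $0$ if and only if $3\mid s$. This gives the three conditions.
\end{proof}

\begin{remark}\label{rem:phi}
Let $X$ be the mapping torus of the interchange of factors of $S=S^2\times S^2$, and let $M=X\times S^3$. Then $M$ is spin, and $H^2(M;\Z)$ is generated by a class $l$ that restricts to the sum $t_1+t_2$ of the two generators on $S$. Let $u$ be dual to $3[S]$. Then $D\rho u=0$ by \eqref{eq:adj}, and $s=-6\equiv3l^2u\bmod24$.

Nevertheless $\Phi(u)\neq0$. In the spectral sequence for the spin bordism of $S$ twisted by $L$, the differential $d_2$ is dual to $D$ \cite{Te}, and $Dt_1=t_1t_2$. So the third bordism group vanishes, and every element of the fourth has even degree over $S$. By the Wang sequence, every $N\to X$ with $w_2(N)=l$ represents an even multiple of $[S]$. Lemma \ref{lem:gysin}(ii) shows that $u\notin c_2(\widetilde Q^0(M))$.
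\end{remark}

For the enumeration we need to know how $\Delta_\xi$ depends on $\xi$.

\begin{lemma}\label{lem:cross}
If $\xi'\in F^5$ has a lift to $\BB'$ with fundamental class $z$, then
\[
\Delta_{\xi+\xi'}(f)=\Delta_\xi(f)+j\bigl(z\,\gamma_3(f)\bigr).
\]
\end{lemma}

\begin{proof}
Let $W$ be the fibre product of $\BB$, $\BB'$ and $\BB$ over $BU(1)$, with universal classes $\xi,\xi',\zeta$. Consider
\[
\omega=\varepsilon(\xi+\xi'+\zeta)-\varepsilon(\xi+\xi')-\varepsilon(\xi+\zeta)+\varepsilon(\xi)\in R^8(W).
\]
Setting $\xi'=0$ or $\zeta=0$ defines two commuting retractions of $W$, and both annihilate $\omega$. So $\omega$ comes from $R^8(W,W_0)$, where $W_0$ is the union of their images. The homology of $(W,W_0)$ begins in degree $9$, with the group $H_9(BSp\langle5\rangle\wedge BSp)=\Z/2$. Hence $R^8(W,W_0)=H^9(W,W_0;\Z/2)$ has order $2$, with generator $z\,c_2(\zeta)$.

To see that $\omega\ne0$, let $E$ be the quaternionic Hopf bundle over $S^4$ and let $\eta\colon S^5\to S^4$ be essential. On $S^5\times S^4$ take $l=0$, $\xi=0$, $\xi'=\eta^*E-\HH$ and $\zeta=E-\HH$. The last three terms of $\omega$ vanish. The first is the product of the Euler classes of $\eta^*E$ and $E$, which generate $\widetilde R^4(S^5)$ and $\widetilde R^4(S^4)$. It is therefore the nonzero element of the summand $\widetilde R^8(S^9)$.

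Thus $\omega$ is the image of $z\,c_2(\zeta)$. Pull this identity back to $M\times S^1$, with $\zeta=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} $(D)$]
Let $T=\Ker(e|_{F^5})$. By \eqref{eq:filt} and Lemma \ref{lem:values},
\[
|T|=|\mathfrak A_5|\,|\mathfrak A_6|/m.
\]
The classes with $c_2=u$ and $e=0$ form a coset $\xi_0+T$, so Lemma \ref{lem:lift} gives
\[
|\mathcal V(l,u)|=\sum_{\xi\in\xi_0+T}|\Cok\Delta_\xi|.
\]
The group $\mathfrak T_2$ is finite, since $\theta(F^7Q^{-1}(M))=12H^7(M;\Z)$. Put
\[
J=\Ker\theta,\qquad J_0=\{f\in J\mid\rho\gamma_3(f)\in wH^1(M;\Z/2)\},
\]
so that $J/J_0\cong(\Z/2)^r$. By Lemma \ref{lem:cross} and \eqref{eq:adj}, the restriction $\Delta_\xi|_{J_0}$ is the same for all $\xi\in\xi_0+T$. Define
\begin{equation}\label{eq:delta}
\delta=\begin{cases}1&\text{if }w_2H^6(M;\Z)=0\text{ and }\Delta_{\xi_0}(J_0)=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
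By \eqref{eq:R}, $|\Cok\Delta_\xi|=2|\mathfrak T_2|$ if $j\ne0$ and $\Delta_\xi(J)=0$. In all other cases $|\Cok\Delta_\xi|=|\mathfrak T_2|$. This proves \eqref{eq:count} when $\delta=0$.

Let $\delta=1$. Then $w_2$ vanishes on $H_2(M;\Z)$, so it has an integral lift by the universal coefficient theorem. Hence $w_3=0$ and the type is I or II. By Lemma \ref{lem:values}, every element of $F^5$ can be moved into $T$ by adding an element of $F^6$. So every $z$ with $Dz=0$ is the fundamental class of a lift of an element of $T$. By \eqref{eq:adj}, these $z$ form the annihilator of $wH^1(M;\Z/2)$. Lemma \ref{lem:cross} now shows that
\[
\xi_0+T\to\mathrm{Hom}(J/J_0,\Z/2),\qquad\xi\mapsto\Delta_\xi|_J,
\]
is an affine surjection. Thus $\Delta_\xi(J)=0$ for exactly $2^{-r}|T|$ classes $\xi$, and \eqref{eq:count} follows.

Finally, two isomorphisms $\det E\cong L$ differ by an automorphism of $L$, and $\pi_0\mathrm{Aut}(L)=H^1(M;\Z)$. Squares act trivially on $\mathcal V(l,u)$, since they are determinants of scalar automorphisms of $E$.
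\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}\label{s:explicit}

\begin{proof}[Proof of Theorem \ref{thm:explicit} $(E)$]
By duality $H^7(M;\Z/2)=0$, so $\Phi(u)=0$ whenever it is defined. The group $H^7(M;\Z)$ is finite of odd order, so $J$ has odd index in $Q^{-1}(M)$. The value of $r$ follows from \eqref{eq:edge}.

Elements of filtration $7$ show that $\mathfrak T_2$ and $\mathfrak T_3$ are annihilated by $12$. Hence both are quotients of $H^7(M;\Z)/3=H^7(M;\Z/3)$. Since $P^1c_2\equiv c_4$ modulo $3$ and decomposables, we have $\gamma_7\equiv P^1\gamma_3\bmod3$. Also $\gamma_1=0$. By the spectral sequences, the images of
\[
\gamma_3\colon Q^{-1}(M)\to H^3(M;\Z),\qquad(\gamma_3,\gamma_5)\colon K^{-1}(M)\to H^3(M;\Z)\times H^5(M;\Z)
\]
have index a power of $2$. This gives both formulas.
\end{proof}

To prove $(F)$ we compute $\Delta_\xi(f)$ in the universal case in which $\gamma_3(f)$ is even. Let $B=BU(2)$, with Chern classes $l,u$, and let $\xi=E-\HH_L$ for the universal bundle $E$. Let $\mathbf S\to B$ be the pullback under the determinant of the fibrewise loop space of $\BB$. It has fibre $Sp$ and represents $Q^{-1}$.

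Let $Y$ be the homotopy fibre of $\rho\gamma_3\colon\mathbf S\to K(\Z/2,3)$. Then $Y\to B$ is a fibration with a section. Its fibre $Y_0$ is $2$-connected, and $Y_0\langle4\rangle=Sp\langle4\rangle$. We have $\gamma_3=2y$ for a generator $y$ of $H^3(Y,B;\Z)$. The first $k$-invariant of $Y\to B$ is $D\rho(2y)=0$. So there is a class $x\in H^4(Y,B;\Z/2)$ that is nonzero on $\pi_4(Y_0)=\Z/2$.

\begin{lemma}\label{lem:Y}
Through degree $9$, $H^*(Y;\Z/2)$ agrees with the polynomial algebra on
\[
l,\quad u,\quad y,\quad x,\quad\Sq^2y,\quad\Sq^1x,\quad\Sq^2\Sq^1x,\quad\Sq^4\Sq^2y,
\]
and $Dx=y^2$. Given a map $M\to B$, every pair $(y,x)\in H^3(M;\Z)\times H^4(M;\Z/2)$ with $Dx=\rho y^2$ is induced by a lift $M\to Y$.
\end{lemma}

\begin{proof}
Consider the Serre spectral sequence of $K(\Z/2,2)\to Y_0\to Sp$, where $H^*(Sp;\Z/2)=\Lambda(\gamma_3,\gamma_7,\dots)$. The fundamental class $\iota$ transgresses to $\gamma_3$, and $\Sq^1\gamma_3=\Sq^2\gamma_3=0$. Hence
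\[
E_\infty=E_4=\Lambda(\gamma_3\iota,\gamma_7,\dots)\otimes\Z/2[\iota^2,\Sq^1\iota,\Sq^2\Sq^1\iota,\Sq^4\Sq^2\Sq^1\iota,\dots].
\]
In particular, $y$ and $x$ restrict to $\Sq^1\iota$ and $\iota^2$.

The space $Sp\langle4\rangle$ has first $k$-invariant $\Sq^2x$ and $\pi_6=0$. Through degree $7$, the kernel of $H^*(K(\Z/2,4);\Z/2)\to H^*(Sp\langle4\rangle;\Z/2)$ is therefore spanned by $\Sq^2x$ and $\Sq^3x$. Thus $\Sq^1x$ and $\Sq^2\Sq^1x$ are nonzero on $Sp\langle4\rangle$, where $y=0$. They can replace the generators $\gamma_3\iota$ and $\gamma_7$. The Leray--Hirsch theorem, in this range of degrees, gives the first claim.

The group $H^6(Y,B;\Z/2)$ has basis $y^2,lx$. The coefficient of $y^2$ in $\Sq^2x$ is $1$, because $\Sq^2\iota^2=(\Sq^1\iota)^2$. The coefficient of $lx$ is $1$, because $Dx$ is the first $k$-invariant of the fibrewise $3$-connected cover. So $Dx=y^2$.

The fibre of $Y\to B\times K(\Z,3)\times K(\Z/2,4)$ is $Sp\langle5\rangle$, with $\pi_5=\Z/2$, $\pi_6=0$ and $\pi_7=\Z$. The first $k$-invariant of this map generates its kernel on $H^6(-;\Z/2)$, so it is $Dx+y^2$. The required lift thus exists over the complement $M^\circ$ of an open disc. The obstruction to extending it is the image of the underlying class under the coboundary $Q^{-1}(M^\circ)\to Q^0(M,M^\circ)=\Z$. This map is zero, since $Q^0(M,M^\circ)$ injects into $Q^0(M)$ by \eqref{eq:filt}.
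\end{proof}

If $M$ is spin, choose a spin structure. Evaluation on the fundamental class gives a homomorphism $R^7(M)\to\pi_1R=\Z/2$ that is left inverse to $j$. Let $\kappa_\xi(f)$ be the image of $\Delta_\xi(f)$.

\begin{lemma}\label{lem:kappa}
Let $M$ be spin, let $E$ be a rank $2$ bundle with Chern classes $l,u$, and let $\xi=E-\HH_L$. If $f\in Q^{-1}(M)$ has a lift to $Y$ with classes $y,x$, then
\[
\kappa_\xi(f)=y\,\Sq^2y+x^2+ux .
\]
\end{lemma}

\begin{proof}
The universal class $\Delta\in R^7(Y,B)$ defines a homomorphism
\[
\kappa\colon\Omega_8^{\spin}(Y,B)\to\Z/2,
\]
whose value on $M\to Y$ is $\kappa_\xi(f)$. We use the spectral sequence $E^2_{p,q}=H_p(Y,B;\Omega^{\spin}_q)$. On the row $q=1$ its differential $d_2$ is dual to $\Sq^2$. On the row $q=0$ it is reduction mod $2$ followed by that dual \cite{Te}. Lemma \ref{lem:Y} gives the following bases of $H^k(Y,B;\Z/2)$:
\[
\begin{array}{ll}
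k=5:&\Sq^2y,\ \ \Sq^1x,\ \ ly;\\
k=6:&y^2,\ \ lx;\\
k=7:&\Sq^2\Sq^1x,\ \ \Sq^2(ly),\ \ xy,\ \ l\Sq^1x,\ \ l^2y,\ \ uy;\\
k=8:&x^2,\ \ ux,\ \ l^2x,\ \ y\Sq^2y,\ \ y\Sq^1x,\ \ ly^2.
\end{array}
\]

\emph{Step 1: $\kappa$ vanishes on the kernel of $\Omega_8^{\spin}(Y,B)\to H_8(Y,B;\Z)$.}
The operation $\Sq^2$ annihilates the first two basis elements of degree $7$. It sends the other four to the independent classes
\[
lxy+y^3+x\Sq^2y,\qquad l^2\Sq^1x+l\Sq^2\Sq^1x,\qquad l^2\Sq^2y,\qquad luy+u\Sq^2y .
\]
So its kernel in degree $7$ is $\Sq^2H^5(Y,B;\Z/2)$. The image $\theta\in H^7(Y,B;\Z)$ of $\Delta$ satisfies $\Sq^2\rho\theta=0$, because it lifts to $R$-theory. Hence $\rho\theta\in\Sq^2H^5(Y,B;\Z/2)$.

An element $\alpha$ of the kernel in question comes from the $7$-skeleton of $Y/B$. On this skeleton, $\Delta$ is pulled back from the wedge of $7$-spheres by a cellular cocycle representing $\theta$. Thus $\kappa(\alpha)=\langle\rho\theta,\bar\alpha\rangle$, where $\bar\alpha\in E^2_{7,1}$ is a leading term of $\alpha$. This vanishes, since $d_2\bar\alpha=0$.

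\emph{Step 2: $\Omega_8^{\spin}(Y,B)\to H_8(Y,B;\Z)$ is onto.}
We have $\Sq^2y^2=0$ and $\Sq^2(lx)=ly^2=\Sq^1(l\Sq^2y)$. These classes vanish on integral homology, so $d_2=0$ on $E^2_{8,0}$.

The target $E^3_{5,2}$ of $d_3$ is dual to the kernel of $\Sq^2$ in degree $5$, which is spanned by $\Sq^2y$. So $y\colon Y/B\to K(\Z,3)$ induces an isomorphism on $E^3_{5,2}$. The group $H_8(K(\Z,3);\Z)=\Z/2$ is generated by the spin manifold $SU(3)$, on which $y\Sq^2y\neq0$. Hence $d_3$ vanishes on $E^3_{8,0}$ for $K(\Z,3)$, and by naturality also for $(Y,B)$. The only remaining target is $E_{3,4}=\Z$. It receives no differential, because all differentials have torsion image.

\emph{Step 3: the coefficients.}
By Steps 1 and 2, $\kappa$ is evaluation of a class in $H^8(Y,B;\Z/2)$. The classes $y\Sq^1x=\Sq^1(xy)$ and $ly^2$ vanish on oriented manifolds. So there are universal constants $k_i\in\Z/2$ with
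\[
\kappa=k_1\,ux+k_2\,x^2+k_3\,l^2x+k_4\,y\Sq^2y .
\]

First take $M=S^4\times S^4$. Let $E$ be the Hopf bundle on the first factor, and let $f$ be the generator of $\pi_4(Sp)$ on the second. Then $ux=1$ and the other monomials vanish. The class $\xi+f$ is pulled back by a map of degree one from the example in the proof of Lemma \ref{lem:cross}. So $\Delta_\xi(f)=j(1)$, and $k_1=1$.

Next let $E$ be arbitrary, and take $f=\xi\otimes(\mu-1)$, where $\mu$ is the M\"obius bundle on $S^1$. Multiplication by $\mu-1$ is multiplication by $\eta$. It lifts to a map from $\BB$ to the fibrewise $3$-connected cover of its fibrewise loop space, which preserves zero sections and is nonzero on $\pi_4$ of the fibres. Thus $f$ has a lift with $y=0$ and $x=\rho u$.

The automorphisms $\mathrm{diag}(\lambda,\lambda^{-1})$ of $\C\oplus L$, for $\lambda\in U(1)$, join $1$ to $-1$. Hence $\HH_L\otimes\mu\cong\HH_L$, and $\xi+f=E\otimes\mu-\HH_L$ has $\varepsilon=0$. We conclude that
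\[
(1+k_2)u^2+k_3\,l^2u=0
\]
for every rank $2$ bundle on a spin $8$-manifold. The Hopf bundle on $\HH P^2$ gives $k_2=1$. The bundle $\mathcal O(1,0)\oplus\mathcal O(0,1)$ on $\C P^3\times\C P^1$ gives $k_3=0$.

Finally take $M=SU(3)$ with $E$ trivial. By Lemma \ref{lem:Y} there is an $f$ for which $y$ is a generator and $x=0$. Suppose that $k_4=0$. Then $\Delta_0(f)=0$, since $H^7(M;\Z)=0$. By Lemma \ref{lem:lift}, there is a map $\varphi\colon SU(3)\to S^3$ of degree $2$ on $SU(2)$.

The manifold $SU(3)$ is the union of two copies of $D^5\times S^3$, glued by $(p,q)\mapsto(p,\eta(p)q)$. On each copy $\varphi$ is homotopic to $(p,q)\mapsto q^2$. In the group $[S^4\times S^3,S^3]$, the elements $\alpha_1=\eta\circ\mathrm{pr}_1$ and $\alpha_2=\mathrm{pr}_2$ therefore satisfy $(\alpha_1\alpha_2)^2=\alpha_2^2$. As $\alpha_1^2=1$, they commute. But their commutator is the image of the Samelson product $\langle\eta,\iota_3\rangle=\langle\iota_3,\iota_3\rangle\circ\eta$ under the injection $\pi_7(S^3)\to[S^4\times S^3,S^3]$. The class $\langle\iota_3,\iota_3\rangle$ generates $\pi_6(S^3)$ \cite{Ja}, and its composite with $\eta$ generates $\pi_7(S^3)=\Z/2$ \cite[Chapter V]{To}. This contradiction shows that $k_4=1$.
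\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit} $(F)$]
Since $H^7(M;\Z)$ has odd order, $\rho$ is onto in degree $6$. So $w_2H^6(M;\Z)=0$ if and only if $M$ is spin. Suppose that this is so. On $J_0$ we have $\Delta_{\xi_0}=j\circ\kappa_{\xi_0}$, and $J_0$ has odd index in $\Ker\rho\gamma_3$. By \eqref{eq:delta}, $\delta=1$ if and only if $\kappa_{\xi_0}$ vanishes on $\Ker\rho\gamma_3$. This kernel consists of the classes that lift to $Y$. The result follows from Lemmas \ref{lem:Y} and \ref{lem:kappa}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:even} and \ref{cor:ci}]
If $H^{\mathrm{odd}}(M;\Z)=0$, then the cohomology is torsion free by duality. The type is I or II, and we may take $v=c+l$. We have $\mathfrak A_5=\mathfrak T_2=0$ and $r=0$. By \eqref{eq:adj}, $\mathfrak A_6$ is dual to $\{t\mid t^2=wt\}$. If $M$ is spin, then $x^2=w_4x$. So $(F)$ requires $w_4+\rho u$ to annihilate the kernel of $D$ on $H^4(M;\Z/2)$. By \eqref{eq:adj} the annihilator is $\{t^2+lt\}$. This proves Corollary \ref{cor:even}.

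For a complete intersection, the Lefschetz theorem gives $H^{\mathrm{odd}}(X;\Z)=0$, $H^2(X;\Z)=\Z h$ and $\rho h^2\ne0$. So $t^2=wt$ has exactly $m$ solutions, and there are $1+\delta$ bundles. Since $w_4=\rho c_2(X)$ and $c_2(X)$ is a multiple of $h^2$, Corollary \ref{cor:ci} follows.
\end{proof}

\end{document}
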